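\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{The Davenport constant of some groups of rank five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{1}

Let $G = C_{n_1} \oplus \ldots \oplus C_{n_r}$ with $1 < n_1 \mid \ldots \mid n_r$. Its Davenport constant $\D(G)$ is at least $\D^*(G) = 1 + \sum_{i=1}^r (n_i-1)$. The oldest examples of strict inequality are Baayen's groups $C_2^4 \oplus C_{2n}$ with $n \ge 3$ odd \cite{vEB}. The same was later shown for $C_2^i \oplus C_{2n}^{5-i}$ with $1 \le i \le 4$ (see \cite{GG, GLP}), but the value of $\D(G)$ for these groups has remained open in general. We prove the following.

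\medskip
\noindent {\bf Theorem.} {\it Let $G = C_2^5 \oplus P \oplus C_m$, where $p$ is an odd prime, $P$ is a nontrivial finite abelian $p$-group of rank at most four, and $m \in \N$ is coprime to $2p$. Suppose that
\[
\text{\rm (a)} \ \ m = 1, \qquad \text{or} \qquad \text{\rm (b)} \ \ 2\D(P) + 5 < 3 \exp(P), \qquad \text{or} \qquad \text{\rm (c)} \ \ P \cong C_5 .
\]
Then $\D(G) = \D^*(G) + 1$.}

\medskip
\noindent {\bf Corollary.} {\it
\begin{enumerate}
\item For every $n \in \N$,
\[
\D(C_2^4 \oplus C_{2n}) = \begin{cases} 2n+5 & \text{if $n \ge 3$ is odd,} \\ 2n+4 & \text{otherwise.} \end{cases}
\]
\item Let $q \ge 3$ be an odd prime power. Then
\[
\D(C_2^i \oplus C_{2q}^{5-i}) = 2(5-i)(q-1) + 7 \qquad \text{for } 1 \le i \le 4,
\]
and $\D(C_{2q}^5) \in \{10q-4,\, 10q-3\}$.
\end{enumerate}}

\medskip
Exact values with $\D(G) > \D^*(G)$ are scarce. Chen and Savchev \cite{CS} determined $\D(C_2^4 \oplus C_{2n})$ for $n \ge 70$, and Zhao \cite{Zh} determined $\D(C_2^5 \oplus C_{2n})$ for large $n$. The first part of the Corollary completes the former result, and its proof does not depend on it. The Theorem allows odd parts of rank two, three and four, and in case (a) it has no size condition. For instance, $\D(C_2 \oplus C_6^4) = 23$. We know of no earlier infinite family of groups with non-cyclic odd part for which $\D(G)$ exceeds $\D^*(G)$ and has been determined.

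Two questions are not settled here. For an arbitrary odd part of rank two, three or four we prove only the lower bound. We also do not decide between the two values for $C_{2q}^5$. By \cite{GGWZ}, the smaller one is correct when $q$ is sufficiently large.

Our upper bounds use the characters of $C_2^5$ together with the group algebra of $P$ in characteristic $p$. This combination of the methods of Olson \cite{Ol} and of van Emde Boas and Kruyswijk \cite{vEBK} is used by Wang \cite{Wa} and by Han and Zhang \cite{HZ}, who choose certain coefficients at random. Binary codes and Fourier analysis also appear in Liu's work \cite{Li} on groups of growing $2$-rank. Our observation is that the best choice of coefficients is a word as far as possible from a binary linear code. In rank five, a theorem of Graham and Sloane on covering radii then gives a sharp bound.

Section \ref{2} contains the notation and the two results we quote. In Section \ref{3} we prove the covering radius criterion and construct long zero-sum free sequences. Section \ref{4} treats the quotient $C_2^4 \oplus C_4$, which is needed only for even $n$ in the Corollary. The Theorem is proved in Section \ref{5} and the Corollary in Section \ref{6}.

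\section{Preliminaries} \label{2}

For integers $a, b$ we write $[a,b] = \{x \in \Z \mid a \le x \le b\}$. The symmetric difference of sets $I$ and $J$ is $I \triangle J$. For $j \ge 0$ we regard $\binom{x}{j}$ as a polynomial in $x$, so that $\binom{-1}{j} = (-1)^j$.

We use the language of \cite[Chapter 5]{GHK}. A {\it sequence} $S = g_1 \cdot \ldots \cdot g_\ell$ over an additive abelian group $G$ is a finite unordered list of elements of $G$, with repetition allowed. It has {\it length} $|S| = \ell$ and {\it sum} $\sigma(S) = g_1 + \ldots + g_\ell$. We write $T \mid S$ if $T$ is a subsequence of $S$, and we apply homomorphisms term by term. The sequence $S$ is a {\it zero-sum sequence} if $\sigma(S) = 0$. It is {\it zero-sum free} if it has no nonempty zero-sum subsequence.

\begin{definition} \label{2.1}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item $\D(G)$ is the least $\ell$ for which no sequence of length $\ell$ over $G$ is zero-sum free.
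\item A zero-sum sequence over $G$ is {\it short} if its length lies in $[1, \exp(G)]$.
\end{enumerate}
\end{definition}

A zero-sum sequence of length greater than $\D(G)$ is a product of two nonempty zero-sum sequences.

\begin{lemma} \label{2.2}
Let $P$ be a finite abelian $p$-group. Then $\D(P) = \D^*(P)$, and the augmentation ideal $J$ of $\F_p[P]$ satisfies $J^{\D(P)} = 0$.
\end{lemma}

\begin{proof}
See \cite{Ol}.
\end{proof}

We identify $\F_2^\ell$ with the set of subsets of $[1,\ell]$, so that addition is $\triangle$.

\begin{definition} \label{2.3}
The {\it covering radius} of a subspace $\mathcal C \subset \F_2^\ell$ is
\[
\max_{W \subset [1,\ell]} \ \min_{Z \in \mathcal C} \ |W \triangle Z| .
\]
For $\ell \ge r$, let $t[\ell, r]$ be the least covering radius of an $r$-dimensional subspace of $\F_2^\ell$.
\end{definition}

Enlarging a subspace cannot increase its covering radius. Hence every subspace of dimension at most $r$ has covering radius at least $t[\ell,r]$.

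\begin{theorem}[Graham and Sloane] \label{2.4}
For all $\ell \ge 7$ we have $t[\ell,5] = \lfloor (\ell-5)/2 \rfloor$.
\end{theorem}

\begin{proof}
See \cite{GS}.
\end{proof}

\section{Preparatory Results} \label{3}

The first lemma is the source of all upper bounds in the Theorem. For $j = 0$ it gives a zero-sum subsequence, and for $j > 0$ it also restricts the length of that subsequence.

\begin{lemma} \label{3.1}
Let $p$ be an odd prime, $P$ a finite abelian $p$-group, and $d = \D(P)-1$. Let $c, r \ge 1$, $j \ge 0$ and $\ell \ge r$ be integers with
\[
t[\ell, r] > d + j .
\]
Then every sequence of length $\ell$ over $C_2^r \oplus P$ has a nonempty zero-sum subsequence $T$ such that $p \nmid \binom{c|T|-1}{j}$.
\end{lemma}

\begin{proof}
Let the terms be $(v_i, g_i)$, with $v_i \in \F_2^r$ and $g_i \in P$ for $i \in [1,\ell]$. Write $X^g$, $g \in P$, for the standard basis of $\F_p[P]$, and let $R = \F_p[P][Y]$ be the polynomial ring. Define an $\F_p$-linear map $\Lambda \colon R \to \F_p$ by
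\[
\Lambda(X^g Y^k) = \begin{cases} \binom{k-1}{j} & \text{if } g = 0, \\ 0 & \text{if } g \ne 0. \end{cases}
\]
The $(j+1)$st difference of a polynomial of degree $j$ is zero, so $\Lambda$ vanishes on $(1-Y)^{j+1}R$. Put $\mathfrak a = JR + (1-Y)R$. Since $J^{d+1} = 0$ by Lemma \ref{2.2}, we have $\mathfrak a^{d+j+1} \subset (1-Y)^{j+1}R$. Thus $\Lambda$ vanishes on $\mathfrak a^{d+j+1}$.

For $W \subset [1,\ell]$ let
\[
\Pi_W = \prod_{i \in W} (1 - X^{g_i}Y^c) \prod_{i \in [1,\ell] \setminus W} (1 + X^{g_i}Y^c) .
\]
Every factor of the first product lies in $\mathfrak a$. Therefore
\begin{equation} \label{vanish}
\Lambda(\Pi_W) = 0 \qquad \text{whenever } |W| > d+j .
\end{equation}
On the other hand, expanding the product gives
\begin{equation} \label{expand}
\Lambda(\Pi_W) = \sum_{\substack{B \subset [1,\ell] \\ \sum_{i \in B} g_i = 0}} (-1)^{|B \cap W|} \binom{c|B|-1}{j} .
\end{equation}

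For a linear form $\chi \colon \F_2^r \to \F_2$ let $Z_\chi = \{ i \in [1,\ell] \mid \chi(v_i) = 1\}$. These sets form a subspace of $\F_2^\ell$ of dimension at most $r$. By hypothesis there is a set $W$ with $|W \triangle Z_\chi| > d+j$ for every $\chi$. For each $B \subset [1,\ell]$ we have
\[
(-1)^{|B \cap (W \triangle Z_\chi)|} = (-1)^{|B \cap W|} (-1)^{\chi(\sum_{i \in B} v_i)} .
\]
The sum of the last factor over all $\chi$ is $2^r$ if $\sum_{i \in B} v_i = 0$, and is zero otherwise. Hence \eqref{vanish} and \eqref{expand} yield
\[
0 = \sum_{\chi} \Lambda(\Pi_{W \triangle Z_\chi}) = 2^r \sum_{\substack{B \subset [1,\ell] \\ \sum_{i \in B} (v_i, g_i) = 0}} (-1)^{|B \cap W|} \binom{c|B|-1}{j}
\]
in $\F_p$. The empty set contributes $2^r(-1)^j \ne 0$. So some nonempty set $B$ also makes a nonzero contribution, and it gives the required subsequence.
\end{proof}

For the groups $C_2^i \oplus C_{2n}^{5-i}$, the next lemma is known from \cite{vEB, GG, GLP}. We give a construction that treats all odd parts of rank at most four at once. Like Baayen's example, it is built on seven terms indexed by $\F_2^3 \setminus \{0\}$.

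\begin{lemma} \label{3.2}
Let $G = C_2 \oplus C_{2m_1} \oplus \ldots \oplus C_{2m_4}$, where $m_1 \mid \ldots \mid m_4$ are odd positive integers and $m_4 \ge 3$. Then
\[
\D(G) \ge \D^*(G) + 1 = 2\sum_{i=1}^4 (m_i-1) + 7 .
\]
\end{lemma}

\begin{proof}
Write $G = \Z/2\Z \oplus G_1 \oplus \ldots \oplus G_4$, where $G_i = \Z/2\Z \oplus \Z/m_i\Z$ is generated by $e_i = (1,1)$. Let $\Omega = \F_2^3 \setminus \{0\}$. For $v = v_1v_2v_3 \in \F_2^3$ put $v_4 = v_1+v_2+v_3$. Define
\[
N_1 = \{001, 101\}, \quad N_2 = \{100, 110\}, \quad N_3 = \{010, 011\}, \quad N_4 = \emptyset .
\]
For $v \in \Omega$ let $u_v \in G$ have first coordinate $1$, and let its component in $G_i$ be
\[
(v_i, -\tfrac12) \ \text{ if } v \in N_i, \qquad \qquad (v_i, \tfrac12) \ \text{ if } v \notin N_i .
\]
Here $\frac12$ is the inverse of $2$ modulo $m_i$. The sequence
\[
S = e_1^{2m_1-2} e_2^{2m_2-2} e_3^{2m_3-2} e_4^{2m_4-3} \prod_{v \in \Omega} u_v
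\]
has length $2\sum_{i=1}^4 (m_i-1) + 6 = \D^*(G)$. We show that it is zero-sum free.

Suppose that a nonempty zero-sum subsequence of $S$ uses exactly those $u_v$ with $v \in B$. Then $B \ne \emptyset$, and the first coordinate shows that $|B|$ is even. With $w = \sum_{v \in B} v$, the component of $\sum_{v \in B} u_v$ in $G_i$ is
\[
x_i = \bigl( w_i, \ \tfrac12 |B| - |B \cap N_i| \bigr) .
\]
The available copies of $e_i$ must cancel $x_i$. Thus $x_i \ne e_i$ for $i \in [1,3]$, and $x_4 \notin \{e_4, 2e_4\}$. The latter condition forces $w_4 = 0$ if $|B| = 2$, and $w_4 = 1$ if $|B| = 4$. We contradict the former by finding $i \in [1,3]$ with
\begin{equation} \label{cover}
w_i = 1 \qquad \text{and} \qquad |B \cap N_i| = \tfrac12|B| - 1 .
\end{equation}
A cyclic shift of the three coordinates permutes $N_1, N_2, N_3$ in the same way, so we need to consider $w$ only up to such shifts.

\smallskip
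\noindent CASE 1: \ $|B| = 2$.

Here $w \ne 0$ and $w_4 = 0$, so we may take $w = 110$. If $B = \{100, 010\}$, then \eqref{cover} holds with $i = 1$. Otherwise $B$ is $\{001, 111\}$ or $\{101, 011\}$, and it holds with $i = 2$.

\smallskip
\noindent CASE 2: \ $|B| = 4$.

We may take $w \in \{100, 111\}$. The set $\Omega \setminus \{w\}$ consists of three pairs $\{v, v+w\}$. If $B$ contained one of these pairs, its other two elements would have sum zero, which is impossible. Hence $B$ consists of $w$ and one element from each pair. If $w = 100$, then $N_1$ is one of the pairs, and we take $i = 1$. If $w = 111$, then $N_1, N_2, N_3$ partition $\Omega \setminus \{w\}$. One of them meets the three-element set $B \setminus \{w\}$ in exactly one element, which gives \eqref{cover}.

\smallskip
\noindent CASE 3: \ $|B| = 6$.

Now $B = \Omega \setminus \{w\}$, and we may take $w \in \{100, 110, 111\}$. Then \eqref{cover} holds with $i = 1$.
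\end{proof}

\section{On the Structure of Sequences over $C_2^4 \oplus C_4$} \label{4}

In this section $H = C_2^4 \oplus C_4$, and $E \cong C_2^5$ is its subgroup of elements of order at most two. Let $z$ be the nonzero element of $2H$. For $a, a' \in H \setminus E$ we have $2a = z$ and $a + a' \in E$. By Lemma \ref{2.2}, $\D(H) = 8$.

\begin{proposition} \label{4.1}
Let $S$ be a sequence over $H$ of length $|S| \ge 13$ without a short zero-sum subsequence. Then $|S| = 13$ and
\[
S = a_0^3 \cdot a_1 \cdot \ldots \cdot a_5 \cdot y_1 \cdot \ldots \cdot y_5,
\]
with distinct $a_0, \ldots, a_5 \in H \setminus E$ and with $y_1, \ldots, y_5 \in E$. Moreover, if $A$ is the set of sums of at most two of the terms $y_i$, including the empty sum, then $E$ is the disjoint union of $A$, $\{z\}$ and $\{a_i + a_j \mid 0 \le i < j \le 5\}$.
\end{proposition}

\begin{proof}
Suppose that $s$ terms of $S$ lie in $E$ and $t$ terms lie outside $E$. Let $A$ be the set of sums of at most two of the former, and let $A' \subset E$ be the set of sums of exactly two of the latter. As $S$ has no short zero-sum subsequence, the sums defining $A$ are distinct and $A \cap A' = \emptyset$. In particular $|A| = 1 + \binom{s+1}{2} \le 32$, so $s \le 7$ and $t \ge 6$.

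Let $k$ be the number of distinct values among the terms outside $E$. No value occurs four times, and at most one value is repeated. Thus $k \ge t-2$. Two disjoint pairs of these terms cannot have the same sum, because together they would form a zero-sum sequence of length four. Hence the $\binom k2$ sums of two distinct values are distinct. If a value is repeated, then $z$ is a further element of $A'$. It follows that $|A'| \ge \binom{t-2}{2} + 1$, with equality only if $k = t-2$. From $|A| + |A'| \le 32$ we obtain
\[
\binom{s+1}{2} + \binom{t-2}{2} \le 30 .
\]
Since $(s+1) + (t-2) \ge 12$, convexity forces $s+1 = t-2 = 6$ and equality throughout. So $s = 5$, $t = 8$, $k = 6$ and $A \cup A' = E$, as claimed.
\end{proof}

We next compare the sums of overlapping subsequences in a group mapping to $H$.

\begin{proposition} \label{4.2}
Let $\varphi \colon G \to H$ be a homomorphism of abelian groups, let $g \in G$, and let $U$ be a sequence of length $13$ over $G$. Suppose that $\sigma(T) = g$ for every proper nonempty subsequence $T$ of $U$ with $\sigma(T) \in \Ker(\varphi)$. Then $g = 0$.
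\end{proposition}

\begin{proof}
Suppose first that $\varphi(T)$ is a short zero-sum sequence for some $T \mid U$. Among eight of the remaining terms there is a nonempty $T'$ with $\sigma(T') \in \Ker(\varphi)$. Then $T$, $T'$ and $TT'$ all have sum $g$, so $g = 0$.

Otherwise Proposition \ref{4.1} applies to $\varphi(U)$. We write accordingly
\[
U = b \cdot b' \cdot a_0 \cdot \ldots \cdot a_5 \cdot y_1 \cdot \ldots \cdot y_5, \qquad \text{where } \varphi(b) = \varphi(b') = \varphi(a_0) .
\]
Put $y_I = \sum_{i \in I} y_i$ for $I \subset [1,5]$, and $A = \{\varphi(y_I) \mid |I| \le 2\}$. We have $\varphi(b+b') = z \notin A$. For every $h \in E \setminus (A \cup \{z\})$ there is a sum $u_h = a_i + a_j$, with $i < j$, such that $\varphi(u_h) = h$.

\smallskip
\noindent CASE 1: \ $\varphi(y_1), \ldots, \varphi(y_5)$ are linearly dependent over $\F_2$.

The only possible relation is $\varphi(y_{[1,5]}) = 0$. So $y_{[1,5]} = g$, and $A$ is a subgroup of index two in $E$. Let $I$ be a proper nonempty subset of $[1,5]$. Then $h = z + \varphi(y_I)$ lies outside $A \cup \{z\}$. Both
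\[
b + b' + u_h + y_I \qquad \text{and} \qquad b + b' + u_h + y_{[1,5] \setminus I}
\]
lie in $\Ker(\varphi)$, so both equal $g$. Hence $2y_I = y_{[1,5]} = g$. Taking $I = \{1\}$, $\{2\}$ and $\{1,2\}$ gives $g = 0$.

\smallskip
\noindent CASE 2: \ $\varphi(y_1), \ldots, \varphi(y_5)$ form a basis of $E$.

Let $Z \subset [1,5]$ satisfy $\varphi(y_Z) = z$. If $|I| \ge 3$ and $I \ne Z$, then $h = \varphi(y_I)$ lies outside $A \cup \{z\}$. The three sums
\[
u_h + y_I, \qquad b + b' + y_Z, \qquad b + b' + u_h + y_{I \triangle Z}
\]
lie in $\Ker(\varphi)$, so each equals $g$. Subtracting the third from the sum of the first two gives
\begin{equation} \label{half}
2y_{I \cap Z} = g .
\end{equation}
Given $i \in Z$, choose a three-element set $I$ with $i \notin I$ and $I \cup \{i\} \ne Z$. Applying \eqref{half} to $I$ and to $I \cup \{i\}$ shows that $2y_i = 0$. This holds for all $i \in Z$, so \eqref{half} gives $g = 0$.
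\end{proof}

\section{Proof of the Theorem} \label{5}

Put $q = \exp(P)$, $d = \D(P) - 1$ and $G_0 = C_2^5 \oplus P$, so that $G = G_0 \oplus C_m$. The group $P \oplus C_m$ has odd order, rank at most four and exponent $qm$. Lemmas \ref{2.2} and \ref{3.2} therefore give
\[
\D(G) \ge \D^*(G) + 1 = 2d + 7 + 2q(m-1) .
\]
We prove the reverse inequality in three steps. CLAIM A bounds $\D(G_0)$ and settles case (a). CLAIM B provides short zero-sum subsequences over $G_0$ in cases (b) and (c). CLAIM C passes from $G_0$ to $G$.

\medskip
\noindent {\bf CLAIM A:} \ $\D(G_0) \le 2d+7$.

\begin{proof}
By Theorem \ref{2.4}, $t[2d+7, 5] = d+1$. Apply Lemma \ref{3.1} with $r = 5$, $c = 1$ and $j = 0$.
\end{proof}

\noindent {\bf CLAIM B:} \ In cases (b) and (c), every sequence $S$ over $G_0$ of length $2d+7+2q$ has a short zero-sum subsequence.

\begin{proof}
It suffices to find a nonempty zero-sum subsequence $T$ with
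\begin{equation} \label{window}
|T| \le 2q \qquad \text{or} \qquad 2d+7 < |T| \le 4q .
\end{equation}
In the second case, CLAIM A shows that $T$ is a product of two nonempty zero-sum sequences, and one of them has length at most $2q = \exp(G_0)$.

\smallskip
\noindent CASE 1: \ (b) holds.

Put $j = 2d+7-2q$. Since $d \ge q-1$ we have $j \ge 5$, and (b) says that $j < q$. Also $|S| = 4q+j$. By Theorem \ref{2.4},
\[
t[\,|S|, 5\,] = d + q + 1 > d + j .
\]
Lemma \ref{3.1} with $c = 1$ gives a nonempty zero-sum subsequence $T$ with $p \nmid \binom{|T|-1}{j}$. As $j < q$, Lucas' theorem shows that $\binom{N}{j}$ modulo $p$ depends only on $N$ modulo $q$. It vanishes for $N \in [0, j-1]$. Hence $|T|$ lies in neither $[2q+1, 2q+j]$ nor $[4q+1, 4q+j]$, which is \eqref{window}.

\smallskip
\noindent CASE 2: \ (c) holds.

Now $q = 5$, $d = 4$ and $|S| = 25$. Take $24$ terms of $S$ and append to each a new coordinate $1 \in \Z/2\Z$. This gives a sequence over $C_2^6 \oplus C_5$. Since
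\[
\sum_{i=0}^{6} \binom{24}{i} = 190051 < 2^{18},
\]
the space $\F_2^{24}$ is not covered by $2^6$ Hamming balls of radius $6$. Thus $t[24,6] > 6 = d+2$. By Lemma \ref{3.1} with $r = 6$, $c = 3$ and $j = 2$, the sequence $S$ has a nonempty zero-sum subsequence $T$ of even length at most $24$ such that $5 \nmid \binom{3|T|-1}{2}$. This excludes $|T| \equiv 2$ and $|T| \equiv 4$ modulo $5$. So $|T| \in \{6, 8, 10, 16, 18, 20\}$, and \eqref{window} holds.
\end{proof}

\noindent {\bf CLAIM C:} \ In cases (b) and (c), $\D(G) \le 2d + 7 + 2q(m-1)$.

\begin{proof}
We use the standard inductive method (see \cite[Section 5.7]{GHK}). Let $S$ be a sequence over $G$ of length $2d+7+2q(m-1)$, and let $\varphi \colon G \to G_0$ be the projection. By CLAIM B we can successively remove nonempty subsequences $W_1, \ldots, W_{m-1}$, each of length at most $2q$ and with sum in $\Ker(\varphi)$. At least $2d+7$ terms remain, and by CLAIM A they contain a further nonempty subsequence $W_m$ with sum in $\Ker(\varphi)$. As $\Ker(\varphi) \cong C_m$ and $\D(C_m) = m$, some nonempty product of the $W_i$ has sum zero.
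\end{proof}

Together with the lower bound, CLAIMS A and C prove the Theorem. \qed

\section{Proof of the Corollary} \label{6}

1. For $n \in \{1,2\}$ the group is a $2$-group, and Lemma \ref{2.2} applies. For $n = 3$ we use case (a) of the Theorem. An odd $n \ge 5$ can be written as $n = qm$, where $q \ge 5$ is a prime power coprime to $m$. Then $P = C_q$ satisfies (c) if $q = 5$, and (b) if $q \ge 7$.

It remains to treat $G = C_2^4 \oplus C_{4k}$ with $k \ge 2$. Suppose that $S$ is a zero-sum free sequence over $G$ of length $\D^*(G) = 4k+4$. Let $\varphi \colon G \to G/4G \cong C_2^4 \oplus C_4$ be the canonical map, with kernel $K \cong C_k$. By Proposition \ref{4.1}, any $14$ terms of $\varphi(S)$ contain a short zero-sum subsequence. So we can remove from $S$ nonempty subsequences $W_1, \ldots, W_{k-2}$, each of length at most four and with sum in $K$. Let $V$ consist of $12$ of the remaining terms.

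The sums $\sigma(W_1 \cdot \ldots \cdot W_i)$, for $i \in [0,k-2]$, are $k-1$ distinct elements of $K$ and include $0$. Denote the one remaining element of $K$ by $-g$, so that $g \ne 0$. Since $S$ is zero-sum free, every nonempty subsequence of $V$ with sum in $K$ has sum $g$.

Let $U$ be obtained from $V$ by adjoining the term $2g - \sigma(V)$. Consider a proper subsequence of $U$ that contains the new term and has sum in $K$. Its complement is a nonempty subsequence of $V$ with sum in $K$, so its own sum is $2g - g = g$. Thus Proposition \ref{4.2} applies to $U$ and gives $g = 0$, a contradiction. Hence $\D(G) = 4k+4$.

\smallskip
2. The formula is case (a) of the Theorem with $P = C_q^{5-i}$. The proof of CLAIM A does not use the bound on the rank of $P$. For $P = C_q^5$ it gives $\D(C_{2q}^5) \le 10q-3$, while $\D^*(C_{2q}^5) = 10q-4$. \qed

\end{document}
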